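\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\preceq}{\preccurlyeq}
\newcommand{\w}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\leb}{\mu}
\newcommand{\es}{\langle\rangle}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\rest}[1]{\mathbin{\upharpoonright}#1}
\newcommand{\leT}{\le_{\mathrm{T}}}
\newcommand{\leML}{\le_{\mathrm{ML}}}
\newcommand{\nleML}{\nleqslant_{\mathrm{ML}}}
\newcommand{\Halt}{\emptyset'}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\WW}{\mathcal{W}}

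\begin{document}

\title{Computing from incomplete random points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every set is computable from a Martin-L\"of random sequence, but a c.e.\ set is computable from a Turing incomplete one only when it is $K$-trivial. We solve this covering problem for arbitrary sets. A set $A$ is computable from an incomplete random sequence if and only if its finite initial segments have random codes, of bounded deficiency, relative to which the halting problem has arbitrarily large conditional complexity. These sets form an arithmetical class, whose Borel level is exactly $\boldsymbol\Pi^0_3$. The incomplete random sequence can always be found below $(A\oplus\emptyset')'$.

The characterisation comes from a uniformity theorem. If every random sequence that computes $A$ also computes $B$, then a single functional computes $B$, with finitely many errors, from all random codes for $A$. It follows that ML-reducibility, which is $\Pi^1_1$ by definition, is a $\Sigma^0_4$ relation on the whole of Cantor space. The method also shows that the sets computable from weakly $2$-random sequences form an arithmetical class, and that this class contains every weakly $3$-generic set.
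\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%
\section{Introduction}
%%%%%%%%

A random sequence should not know anything in particular. Yet Ku\v{c}era~\cite{Kucera} and G\'acs~\cite{Gacs} showed that every set is computable from a Martin-L\"of random sequence.\footnote{From now on we drop ``Martin-L\"of'' and simply say ``random''.} This is possible because Martin-L\"of's definition admits some very atypical sequences, namely those that compute the halting problem~$\Halt$. The remaining random sequences, the \emph{incomplete} ones, behave much more as one expects. They are the sequences that pass all difference tests (Franklin and Ng~\cite{FranklinNg}), and none of them computes a completion of Peano arithmetic (Stephan~\cite{Stephan}). So to understand the computational power of randomness one has to ask what an incomplete random sequence can compute. Let us call a set \emph{covered} if it is computable from such a sequence.

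For computably enumerable (c.e.)\ sets this was the covering problem~\cite{MillerNies}. Hirschfeldt, Nies and Stephan~\cite{HNS} proved that covered c.e.\ sets are $K$-trivial. The converse follows from work of Bienvenu et al.~\cite{BGKNT} and of Day and Miller~\cite{DayMiller}; see~\cite{Covering}. Greenberg, Miller and Nies~\cite{GMN} then found a dense hierarchy within the $K$-trivial sets by asking which of them are computable from given projections of a random point. That hierarchy is governed by \emph{ML-reducibility}, introduced in~\cite{BGKNT}: we write $B\leML A$ if every random sequence that computes $A$ also computes~$B$. In this notation, $A$ is covered exactly when $\Halt\nleML A$.

All of this work relies on cost functions, and so on computable approximations with few changes. Most covered sets have no such approximation. They include the incomplete random sequences themselves, and also generic sets of any prescribed strength (Bienvenu and Porter~\cite{BPgeneric}). In the other direction, no member of a deep $\Pi^0_1$ class is covered~\cite{BPdeep}. These results leave three questions open.
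\begin{enumerate}
\item Which sets are covered?
\item If $A$ is covered, can a witness be defined from $A$?
\item If all the random sequences that compute $A$ also compute $B$, must they do so for a common reason?
\end{enumerate}
It is not clear in advance that the first question has an answer. Being covered is a $\Sigma^1_1$ property, and as far as we know it had not been shown to be Borel. Properties of a similar form can be as complicated as they look. For example, being computable from all of one's infinite subsets is $\Pi^1_1$-complete~\cite{GHPT}.

We answer all three questions. Fix a universal Turing functional $\Upsilon$ and the standard universal Martin-L\"of test $\seq{U_c}$, and call $Z$ \emph{$c$-random} if $Z\notin U_c$. We write $C^Z(\tau\mid k)$ for the plain Kolmogorov complexity of $\tau$ given $k$, relative to the oracle~$Z$.

\begin{theorem}\label{thm:covering}
The following are equivalent for a set $A$:
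\begin{enumerate}
\item $A$ is computable from an incomplete random sequence.
\item There is a $c$ such that for every $b$ there is a $k$ with the following property: every finite initial segment of $A$ is output by $\Upsilon$ on some $c$-random oracle $Z$ with $C^Z(\Halt\rest k\mid k)>b$.
\item $A$ is computable from an incomplete random sequence $Y\leT (A\oplus\Halt)'$.
\end{enumerate}
The class of these sets is $\Pi^0_4$.
\end{theorem}

The oracles in (2) may be chosen separately for each $b$ and each initial segment, and each of them may well be complete. The theorem turns this family of finite codes into a single incomplete one. We also show that the class of covered sets is $\boldsymbol\Pi^0_3$ but not $\boldsymbol\Sigma^0_3$ (Proposition~\ref{prop:exact}). So three alternating quantifiers are needed in any such criterion.

Theorem~\ref{thm:covering} is the case $B=\Halt$ of the next result, which also answers the third question.

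\begin{theorem}\label{thm:ML}
The following are equivalent for sets $A$ and $B$:
\begin{enumerate}
\item $B\leML A$.
\item Every random $Y\leT(A\oplus\Halt)'$ that computes $A$ also computes $B$.
\item There is one functional which, on every random $Z$ with $\Upsilon^Z=A$, computes a total function that differs from $B$ in only finitely many places.
\item There is a $b$ such that for all $c$ and $k$ there is an $n$ with the following property: if $Z$ is $c$-random and $A\rest n\preceq\Upsilon^Z$, then $C^Z(B\rest k\mid k)\le c+b$.
\end{enumerate}
The relation $\leML$ on $2^\w\times 2^\w$ is $\Sigma^0_4$.
\end{theorem}

Greenberg, Miller, Nies and Turetsky~\cite[\S1]{GMNT} asked whether $\leML$ is arithmetical on the $K$-trivial sets, and noted how little is known about it elsewhere. Theorem~\ref{thm:ML} needs no hypothesis on either set.

The proof allows us to avoid countably many closed classes at once. This gives the same conclusions for other randomness notions.

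\begin{theorem}\label{thm:notions}
Let $\mathcal R$ be either the class of weakly $2$-random sequences, or the class of random sequences that compute no member of some fixed $\Sigma^0_3$ class. The sets that are computable from a member of $\mathcal R$ form a $\Pi^0_4$ class. Each such set $A$ is computable from a member of $\mathcal R$ that is arithmetical in $A$.
\end{theorem}

The second case includes Oberwolfach randomness. As an application of the criterion, we show that every weakly $3$-generic set is computable from a weakly $2$-random sequence (Corollary~\ref{cor:generic}).

We point out one limitation. Our criterion refers to codes for $A$, and not only to the initial segment complexity of $A$. For c.e.\ sets it is equivalent to $K$-triviality by the theorems quoted above, but we do not give a new proof of those theorems.

All three theorems follow from a dichotomy, Theorem~\ref{thm:dichotomy}. We state it in Section~\ref{sec:codes} and prove it in Sections~\ref{sec:funds} and~\ref{sec:stable}. Further consequences are collected in Section~\ref{sec:consequences}.

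%%%%%%%%
\section{Random codes and the dichotomy}\label{sec:codes}
%%%%%%%%

\subsection{Conventions}

For background see \cite{DH,NiesBook}. We write $\leb$ for the fair-coin measure, $[p]$ for the cylinder of a binary string $p$, and $\preceq$ for the initial segment relation. A \emph{functional} $\Phi$ assigns to each $Z\in2^\w$ a finite or infinite sequence $\Phi^Z$ of bits or natural numbers, so that the sets
\[
\Phi^{-1}[\s]=\{Z : \s\preceq\Phi^Z\}
\]
are uniformly effectively open. We write $\Phi_s^{-1}[\s]$ for the clopen set enumerated into $\Phi^{-1}[\s]$ by stage $s$, and similarly $U_{c,s}$. The universal functional is given by $\Upsilon^{0^e1Z}=\Phi_e^Z$, where $\seq{\Phi_e}$ lists the functionals that output bits. So a random sequence that computes $A$ has the same degree as a random $Z$ with $\Upsilon^Z=A$.

We use three standard facts.
\begin{itemize}
\item[(F1)] The test $\seq{U_c}$ satisfies $\leb(U_c)\le 2^{-c}$ and is \emph{optimal}: if $\seq{G_c}$ is uniformly effectively open and $\leb(G_c)=O(2^{-c})$, then there is an $a$ such that $G_{c+a}\subseteq U_c$ for all $c$.
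\item[(F2)] $B\leT Z$ if and only if $\sup_k C^Z(B\rest k\mid k)<\infty$ (\cite{Loveland}, relativised).
\item[(F3)] For every $A$ there is a random $Y$ with $A\leT Y\leT A\oplus\Halt$ \cite{Kucera,Gacs}.
\end{itemize}
If $p$ is a finite string, $C^p$ counts only the computations whose queries are answered by $p$. For a string $\tau$ and a number $r$ let
\[
\WW(\tau,r)=\{Z : C^Z(\tau\mid |\tau|)\le r\}.
\]
These sets are uniformly effectively open.

\subsection{A compact class of codes}

The class of oracles $Z$ with $\Upsilon^Z=A$ need not be closed. Our first step is to replace it by a compact class. Rounding a functional so that its preimages become closed is the idea behind Levin's proof of the Ku\v{c}era--G\'acs theorem~\cite{Levin}; see also~\cite{BarmpaliasShen}. We need in addition that each old oracle computes a new one.

Let $u(0)=0$ and $u(n+1)=u(n)+n+3$.

\begin{lemma}\label{lem:rounding}
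There are functionals $\Theta$ and $\Lambda$ and a constant $a_0$ such that:
\begin{enumerate}
\item $\Theta^{-1}[\s]$ is a union of cylinders of length $u(|\s|)$.
\item If $\s\preceq\Upsilon^Z$, then $\Lambda^Z$ has an initial segment $p$ of length $u(|\s|)$, and $[p]\subseteq\Theta^{-1}[\s]$.
\item If $Z$ is $c$-random and $p\preceq\Lambda^Z$, then $[p]\nsubseteq U_{c+a_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa_n=2-2^{-n}$, and note that $\kappa_n/\kappa_{n+1}\le 1-2^{-n-2}$. We enumerate strings called \emph{codes}. A code $p$ of level $n$ has length $u(n)$, a \emph{value} $\s\in2^n$, and an effectively open set $Q_p\subseteq\Upsilon^{-1}[\s]$ of measure at most $\kappa_n2^{-u(n)}$. It is \emph{full} when this measure has been reached. The empty string is a code of level $0$, with $Q_{\es}=2^\w$.

Let $p$ be a code of level $n$ with value $\s$, and let $i<2$. Enumerate $Q_p\cap\Upsilon^{-1}[\s i]$ as a sequence of disjoint clopen sets. We distribute these sets, cutting them into clopen pieces when necessary, among the sets $Q_q$ for codes $q$ of level $n+1$ that extend $p$ and have value $\s i$. A new code $q$, not used before, is started only when there is measure to be placed and the earlier codes for $p$ and $i$ are full.

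For both values of $i$ together, the number of full codes of level $n+1$ above $p$ is at most
\[
\frac{\kappa_n2^{-u(n)}}{\kappa_{n+1}2^{-u(n+1)}}\le 2^{n+3}-2 .
\]
At most two other codes are in use, so the $2^{n+3}$ extensions of $p$ suffice.

Declare $\s\preceq\Theta^X$ when $X$ extends a code with value $\s$, and $p\preceq\Lambda^Z$ when $Z\in Q_p$. The sets $Q_p$ of one level are pairwise disjoint, and $Q_q\subseteq Q_p$ when $q$ extends $p$. So both definitions are consistent. Statement (1) is clear, and (2) follows by induction on $|\s|$.

For (3), let $p$ be any string and let $n$ be least with $u(n)\ge|p|$. Then $\Lambda^{-1}[p]$ is covered by the sets $Q_q$ for the codes $q$ of level $n$ that extend $p$. Hence $\leb(\Lambda^{-1}[p])\le 2\cdot2^{-|p|}$. It follows that the uniformly effectively open sets
\[
G_c=\{Z : [p]\subseteq U_c\text{ for some }p\preceq\Lambda^Z\}
\]
have measure at most $2\cdot 2^{-c}$. Now apply (F1).
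\end{proof}

\begin{definition}
For a set $A$, let $\KK_A=\{Z:\Theta^Z=A\}=\bigcap_n\Theta^{-1}[A\rest n]$.
\end{definition}

The class $\KK_A$ is compact. If $Z$ is $c$-random and $\Upsilon^Z=A$, then $\Lambda^Z$ is a $(c+a_0)$-random member of $\KK_A$. Thus \emph{every random sequence that computes $A$ computes a random member of $\KK_A$.}

\subsection{The dichotomy}

The following is our main technical result.

\begin{theorem}\label{thm:dichotomy}
Let $A$ be a set and let $T_0,T_1,\dots$ be subtrees of $\w^{<\w}$. Exactly one of the following holds.
\begin{enumerate}
\item[(a)] There is a random $Y$ with $A\leT Y\leT(A\oplus\Halt)'\oplus\bigoplus_jT_j$ that computes no path of any $T_j$.
\item[(b)] There are numbers $j$ and $a$, a computable sequence of functionals $\seq{\Delta_N}$, and a functional $\Gamma$, with the following property. For every $c$ and every $c$-random $Z\in\KK_A$ there is an $N<2^{c+a}$ such that $\Delta_N^Z$ is a path of $T_j$, and $\Gamma^Z$ is total and differs from $\Delta_N^Z$ in only finitely many places.
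\end{enumerate}
If the trees are uniformly computable, then the class of sets $A$ satisfying \textup{(b)} is $\Sigma^0_4$.
\end{theorem}

If (b) holds, then every random sequence that computes $A$ computes a path of~$T_j$. So the two alternatives are incompatible. The work lies in showing that one of them holds.

\subsection{The proofs of Theorems~\ref{thm:covering} and~\ref{thm:ML}}\label{sub:main}

We assume Theorem~\ref{thm:dichotomy} for now.

\begin{proof}[Proof of Theorem~\ref{thm:ML}]
We add a fifth condition to the list:
\begin{equation}\label{eq:five}
(\exists b)(\forall c,k)(\exists n)\quad \Theta^{-1}[A\rest n]\subseteq U_c\cup\WW(B\rest k,\,c+b).
\end{equation}
Apply Theorem~\ref{thm:dichotomy} with each $T_j$ equal to the tree of initial segments of $B$. Then (b) holds if and only if $B\leML A$.

(1)$\leftrightarrow$(2). One direction is trivial. Suppose that $B\nleML A$. If $B\leT A\oplus\Halt$, then alternative (a) refutes (2). Otherwise the sequence given by (F3) refutes (2).

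(1)$\leftrightarrow$(3). If (b) holds, then the functional $Z\mapsto\Gamma^{\Lambda^Z}$ satisfies (3). The converse is immediate.

(1)$\to$\eqref{eq:five}. Let $Z\in\KK_A$ be $c$-random. Then $B=\Delta_N^Z$ for some $N<2^{c+a}$, and $N$ can be written with $c+a$ bits. So there is a constant $b$ such that
\[
\KK_A\subseteq U_c\cup\WW(B\rest k,c+b)
\]
for all $c$ and $k$. The right-hand side is open, and $\KK_A$ is the intersection of the decreasing compact sets $\Theta^{-1}[A\rest n]$. This gives \eqref{eq:five}.

\eqref{eq:five}$\to$(4). Let $b$ be as in \eqref{eq:five}. Given $c$ and $k$, put $c'=c+a_0$, and take $n_0$ as in \eqref{eq:five} for $c'$ and $k$. The compact set $\Theta^{-1}[A\rest{n_0}]$ is covered by finitely many cylinders $[q]$ such that $[q]\subseteq U_{c'}$ or $C^q(B\rest k\mid k)\le c'+b$. Choose $n\ge n_0$ so that $u(n)$ bounds the lengths of these strings $q$.

Suppose that $Z$ is $c$-random and $A\rest n\preceq\Upsilon^Z$. By Lemma~\ref{lem:rounding}, the string $\Lambda^Z\rest u(n)$ is defined and extends one of the strings $q$, and $[q]\nsubseteq U_{c'}$. Answering queries by means of $\Lambda$, we get
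\[
C^Z(B\rest k\mid k)\le c+a_0+b+O(1),
\]
where the constant depends only on $\Lambda$.

(4)$\to$(1). If $Z$ is $c$-random and $\Upsilon^Z=A$, then (4) gives $C^Z(B\rest k\mid k)\le c+b$ for all $k$. By (F2), $Z$ computes $B$.

Finally, $\Halt$ can list the cylinders that make up $\Theta^{-1}[\s]$, and it can decide whether a clopen set is contained in an effectively open one. So $\Halt$ decides the inclusion in \eqref{eq:five}, given $b$, $c$, $A\rest n$ and $B\rest k$. Hence $\leML$ is $\Sigma^0_3(\Halt)$, and so it is $\Sigma^0_4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:covering}]
Take $B=\Halt$ in Theorem~\ref{thm:ML}. The equivalence of (1) and (3) is immediate. If (1) holds, there is an incomplete random $Z$ with $\Upsilon^Z=A$, and by (F2) this one oracle witnesses (2). Conversely, (2) contradicts Theorem~\ref{thm:ML}(4), so it implies $\Halt\nleML A$. The negation of \eqref{eq:five} for $B=\Halt$ is a $\Pi^0_3(\Halt)$ condition on $A$, and so it is $\Pi^0_4$.
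\end{proof}

%%%%%%%%
\section{Funds and their backers}\label{sec:funds}
%%%%%%%%

\subsection{Making the oracles pay}

Suppose that we want a random $Y$ that computes $A$ but not $B$. The usual cone avoidance argument~\cite{JockuschSoare} treats a functional $\Gamma$ by forcing either a wrong value or divergence. Here this is dangerous. Having restricted ourselves to a class on which $\Gamma$ diverges somewhere, we may find that all remaining codes for $A$ compute $B$ by some other functional. We must keep enough room to code $A$ again from the start.

So we work with two copies of Cantor space. The points of the \emph{source} are oracles for $\Theta$. The points of the \emph{target} are oracles for a functional $\Psi$ that we build, and $Y$ will be one of them. A strategy for $\Gamma$, which we call a fund, owns some target points, and a proportional amount of source points back it. It lends its target points to strategies of lower priority.

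Whenever $\Gamma$ gives a new value on points that have been lent, the fund takes them back, and is ready to lend fresh ones. Its backers pay for this, but only those backers whose output under $\Theta$ extends the output of the spoiled points. The spoiled points and the backers who paid form a new fund, which knows one more value of $\Gamma$.

If some code for $A$ is never asked to pay, then spoiled points can always be replaced along $A$, and we have forced divergence without losing room. If a code $Z$ for $A$ pays again and again, then it collects a full sequence of values of $\Gamma$. Either this sequence is $B$, so that $Z$ computes $B$, or one of the values is wrong.

The important feature is that a payment wastes no measure. The new fund has the same ratio of target to source measure as the old one. Backers are lost only when a strategy of higher priority takes points away, or for other reasons of finite total measure. So a random $Z$ is lost only finitely often, \emph{counting all values of $\Gamma$ together}. This is the source of the uniformity in Theorem~\ref{thm:ML}.

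One difficulty remains. The construction does not know $B$, so it keeps moving a backer on even after a wrong value has appeared. For each finite sequence of values we therefore keep a small reserve of points that gave those values, and we make no attempt to stop $\Gamma$ on the reserve.

Filling and refilling sets of oracles in this way is inspired by the hungry sets of~\cite{HNS} and the ravenous sets of~\cite{GMN}. Replacing oracles that enter a test by fresh ones is familiar from proofs of the Ku\v{c}era--G\'acs theorem \cite{Gacs,MerkleMihailovic}, and Shen~\cite{Shen} describes that process in terms of payments.

\subsection{The construction}

The construction is computable. It does not depend on $A$ or on the trees. Fix an effective list $\seq{\Gamma_e}$ of all functionals with values in $\w^{\le\w}$, a computable bijection $\#\colon\w^{<\w}\to\w$, and a computable pairing function $\seq{e,j}$ onto $\w$.

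We build a tree of \emph{funds}, and write $g\le h$ if $h$ is $g$ or a descendant of $g$. Each fund $g$ has the following data, which are fixed when it is opened:
\begin{itemize}
\item an \emph{output} $\s_g\in2^{<\w}$;
\item a \emph{margin} $\delta_g$, which is a power of $2$;
\item a \emph{capital} $X_g$, which is a clopen subset of the target.
\end{itemize}
It also has a clopen \emph{pool} $R_g\subseteq X_g$, which changes with time. Its \emph{domain} is $D_g=\bigcup_{h\ge g}R_h$. At the beginning there is only the \emph{root}. It has depth $0$, empty output and margin $1/2$, and its capital and pool are the whole target.

Every other fund $g$ has, in addition, a fixed \emph{claim} $\tau_g\in\w^{<\w}$ and a changing clopen set $O_g$ of source points, its \emph{backers}. If $f$ has depth $\seq{e,j}$, we say that the children of $f$ \emph{watch} $\Gamma_e$.

The children of $f$ are divided into \emph{families} $(f,\tau)$, one for each $\tau\in\w^{<\w}$. The members of $(f,\es)$ are called \emph{searchers}. For nonempty $\tau$, the members of $(f,\tau)$ are called \emph{keepers}, and they all have claim $\tau$. The \emph{rate} of a family is
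\[
\rho(f,\tau)=2^{-\#\tau-3}\,\delta_f ,
\]
and $\rho_g$ denotes the rate of the family to which $g$ belongs. A source point is \emph{free} for a family when it is not a backer of any member of that family.

All measures below are dyadic rationals, so clopen subsets of the required sizes can be found effectively. We use two subroutines.

\smallskip\noindent\emph{Opening.}
We are given a family of children of $f$, with rate $\rho$, an output and a claim. We are also given clopen sets $X$ in the target and $E$ in the source, with $\leb(X)=\rho\leb(E)>0$. Let $d$ be the depth of $f$. Cut $X$ into its nonempty intersections $X'$ with cylinders of length $d+1$. Cut $E$ into corresponding clopen pieces $E'$ with $\leb(X')=\rho\leb(E')$.

For each pair $(X',E')$ in turn, add a fund $g$ to the family, with the given output and claim, and with capital and pool $X'$. Choose its margin so that $\delta_g<\leb(X')$ and $\delta_g\le2^{-m-3}\delta_f$, where $m$ is the number of children that $f$ had before. Choose a clopen subset of $E'$ of measure $\delta_g/\rho$; its points are \emph{dismissed} from the family. The rest of $E'$ becomes $O_g$. Declare that $\s_g\preceq\Psi^Y$ for all $Y\in X'$.

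\smallskip\noindent\emph{Charging.}
To \emph{charge} $g$ an amount $b\le\rho_g\leb(O_g)$, remove from $O_g$ a clopen set of measure $b/\rho_g$. The removed points are \emph{dismissed} from the family of $g$.

\smallskip
A dismissed point is free, and may become a backer again later. At stage $s$ we can perform the following four operations. Each does nothing if its amount $b$ is $0$.

\smallskip\noindent\textsc{Admit}$(f,i)$, for a fund $f$ and $i<2$.
Let $E$ be the set of points of $\Theta_s^{-1}[\s_fi]$ that are free for $(f,\es)$, and let $b=\rho(f,\es)\leb(E)$. Remove a clopen set $X$ of measure $b$ from $R_f$. Use $X$ and $E$ to open searchers in $(f,\es)$, with output $\s_fi$ and empty claim.

\smallskip\noindent\textsc{Promote}$(g,h,m)$, for a searcher $g$ watching $\Gamma_e$, a fund $h\ge g$, and $m\in\w$.
Let $b$ be the least of the numbers
\begin{equation}\label{eq:promote}
\leb\bigl(R_h\cap\Gamma_{e,s}^{-1}[\tau_gm]\bigr),\qquad
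\rho_g\,\leb\bigl(O_g\cap\Theta_s^{-1}[\s_h]\bigr),\qquad
\rho_{g'}\,\leb(O_{g'})\quad(g<g'\le h).
\end{equation}
Remove from $R_h$ a clopen set $X\subseteq\Gamma_{e,s}^{-1}[\tau_gm]$ of measure $b$. Remove from $O_g$ a clopen set $E\subseteq\Theta_s^{-1}[\s_h]$ of measure $b/\rho_g$. Charge each $g'$ with $g<g'\le h$ the amount $b$. Use $X$ and $E$ to open searchers in the family of $g$, with output $\s_h$ and claim $\tau_gm$.

\smallskip\noindent\textsc{Keep}$(g,\tau)$, for a searcher $g$ with parent $f$ and a nonempty $\tau\preceq\tau_g$.
Let $F$ be the set of points of $\Theta_s^{-1}[\s_g]$ that are free for $(f,\tau)$, and let
\[
b=\min\{\rho(f,\tau)\leb(F),\ \rho_g\leb(O_g)\}.
\]
Remove a clopen set $X$ of measure $b$ from $R_g$, and charge $g$ the amount $b$. Choose a clopen $E\subseteq F$ of measure $b/\rho(f,\tau)$. Use $X$ and $E$ to open keepers in $(f,\tau)$, with output $\s_g$.

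\smallskip\noindent\textsc{Discard}$(h)$, for a fund $h$.
Let $b$ be the least of the numbers
\begin{equation}\label{eq:discard}
\leb(R_h\cap U_{1,s}),\qquad \rho_{g'}\,\leb(O_{g'})\quad(g'\le h,\ g'\text{ not the root}).
\end{equation}
Remove from $R_h$ a clopen subset of $U_{1,s}$ of measure $b$, and charge each of these funds $g'$ the amount $b$. The removed points are never used again.

\smallskip
At stage $s$ we consider the finitely many funds that exist when the stage begins. For these funds we first perform every instance of \textsc{Keep}, once each, in some effective order. Then we do the same for \textsc{Admit}, for \textsc{Promote} with $m<s$, and for \textsc{Discard}. This completes the construction.

\subsection{Balancing the books}

\begin{lemma}\label{lem:books}
Every operation can be carried out, and the following hold between operations.
\begin{enumerate}
\item The pools are pairwise disjoint. So are the sets of backers of the members of any one family. After $g$ is opened, none of $R_g$, $O_g$ and $D_g$ gains points.
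\item If $g$ is not the root, then $\leb(D_g)=\rho_g\leb(O_g)+\delta_g$. If $g$ is the root, then $\leb(D_g)\ge\delta_g$.
\item $\leb(R_g)\ge\rho_g\leb(O_g)+\delta_g/2$, where the first term is omitted for the root.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the number of operations. First, (3) follows from (1) and (2). The rates of the families of children of $g$ add up to $\delta_g/4$, and the margins of these children add up to at most $\delta_g/4$. So the domains of the children have total measure at most $\delta_g/2$.

By (3), the next operation is possible. Indeed, \textsc{Admit} takes at most $\delta_f/8$ from $R_f$, and \textsc{Keep} takes at most $\rho_g\leb(O_g)$ from $R_g$. The other removals are possible by the choice of $b$.

The capital of a new child of $f$ is removed from a pool inside $D_f$. Its backers were either free for its family, or have just been removed from another member of that family. This preserves (1).

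A new fund satisfies (2) because of the points dismissed when it is opened. An existing fund $g'$ loses part of its domain in just three cases:
\begin{itemize}
\item \textsc{Promote}$(g,h,m)$ with $g\le g'\le h$;
\item \textsc{Keep}$(g',\tau)$;
\item \textsc{Discard}$(h)$ with $g'\le h$.
\end{itemize}
If $g'$ is not the root, then in each case its domain loses measure $b$ and its set of backers loses measure $b/\rho_{g'}$. It loses backers in no other way. The domain of the root loses only points of $U_1$, and $\leb(U_1)\le1/2$.
\end{proof}

\begin{lemma}\label{lem:outputs}
$\Psi$ is a functional. If $g$ is a child of $f$ and watches $\Gamma_e$, then:
\begin{enumerate}
\item $X_g\subseteq X_f$, and $\s_g$ properly extends $\s_f$;
\item $\tau_g\preceq\Gamma_e^Y$ for every $Y\in X_g$;
\item $O_g\subseteq\Theta_s^{-1}[\s_g]$ at every stage $s$ from the opening of $g$ onwards.
\end{enumerate}
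\end{lemma}

\begin{proof}
When a point passes from the pool of $h$ to that of a new fund, the new output extends $\s_h$. So the declarations made for any one point are comparable, and $\Psi$ is consistent. We have $X_g\subseteq X_f$ because $X_g$ is taken from $D_f$. The other statements follow by induction from the three operations that open funds. For (2) in the case of a keeper, note that its capital comes from a searcher with the same parent, whose claim extends that of the keeper.
\end{proof}

\begin{lemma}\label{lem:dismissals}
For each family there is an $a$ such that, for all $c$, every $c$-random source point is dismissed from the family fewer than $2^{c+a}$ times.
\end{lemma}

\begin{proof}
Let the family consist of children of $f$, and let $\rho$ be its rate. We add up the measures of all the sets dismissed from it. Openings contribute at most $\delta_f/(4\rho)\le 1/\rho$.

Suppose that a member $g'$ of the family is charged an amount $b$. Then a target set of measure $b$ is moved, in one of two ways.

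If the operation is \textsc{Discard}, or \textsc{Promote}$(g,h,m)$ with $g<g'$, then the set leaves $D_f$. Since $D_f$ never gains points, this happens to each point at most once.

If the operation is \textsc{Keep}$(g',\tau)$, then the set passes from the pool of a searcher to keepers that are children of $f$. A point can leave the domain of such a keeper only by \textsc{Discard}, or by \textsc{Promote}$(g,h,m)$ with $g\le f$, and then it leaves $D_f$. So this also happens to each point at most once.

Charges therefore contribute at most $2/\rho$, and the total is at most $3/\rho$. The set $G_c$ of points that are dismissed at least $2^c$ times is effectively open, uniformly in $c$, and $\leb(G_c)\le(3/\rho)2^{-c}$. Now apply (F1).
\end{proof}

%%%%%%%%
\section{Stable funds}\label{sec:stable}
%%%%%%%%

We now fix a set $A$, and read off from the construction which alternative of Theorem~\ref{thm:dichotomy} holds. A \emph{permanent backer} of $g$ is a point that lies in $O_g$ at all times after $g$ is opened.

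\begin{definition}\label{def:stable}
A fund other than the root is \emph{stable} if it has a permanent backer in $\KK_A$. Let $T\subseteq\w^{<\w}$ be a tree. A fund $f$ is \emph{$T$-blocked} if $\s_f\prec A$ and every stable child of $f$ is a keeper whose claim lies in $T$.
\end{definition}

If $g$ is stable then $\s_g\prec A$, by Lemma~\ref{lem:outputs}(3). Let $O_{g,s}$ be the set of backers of $g$ at the end of stage $s$. By compactness, $g$ is stable if and only if
\[
O_{g,s}\cap\Theta^{-1}[A\rest n]\ne\emptyset
\]
for all $n$ and all stages $s$ from the opening of $g$ onwards. So stability is a $\Pi^0_1(A\oplus\Halt)$ property of funds, uniformly in $A$.

\subsection{A blocked fund gives a uniform reduction}

\begin{proposition}\label{prop:blocked}
If some fund is $T_j$-blocked, then alternative \textup{(b)} of Theorem~\ref{thm:dichotomy} holds for this $j$.
\end{proposition}

\begin{proof}
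Let $f$ be $T_j$-blocked. With oracle $Z$ we can follow the history of $Z$ in the family $(f,\es)$. A backer leaves a searcher only by being dismissed or by being promoted. A promoted point is either dismissed at once, or becomes a backer of a searcher whose claim is one entry longer. So between two dismissals, the claims of the searchers backed by $Z$ form a chain.

Let $\Delta_N^Z$ be the union of the claims of the searchers in $(f,\es)$ that $Z$ backs while it has been dismissed from this family exactly $N$ times. Let $\Gamma^Z(x)$ be entry number $x$ of the first claim of length greater than $x$ that $Z$ backs in this family. Let $a$ be given by Lemma~\ref{lem:dismissals} for $(f,\es)$.

Suppose that $Z\in\KK_A$ is $c$-random. It is dismissed from $(f,\es)$ exactly $N$ times, for some $N<2^{c+a}$. Let $\s_fi\prec A$. Then $Z\in\Theta_s^{-1}[\s_fi]$ for all large $s$. So after its last dismissal $Z$ does not stay free, since \textsc{Admit}$(f,i)$ would make it a backer. It is not a permanent backer of any searcher in $(f,\es)$, because none of them is stable. Hence $Z$ is promoted infinitely often, and $\Delta_N^Z$ is infinite. Only finitely many claims were backed by $Z$ before its last dismissal, so $\Gamma^Z$ is total and differs from $\Delta_N^Z$ in only finitely many places.

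It remains to show that every nonempty $\tau\prec\Delta_N^Z$ lies in $T_j$. By Lemma~\ref{lem:dismissals}, we can choose a stage $s$ such that:
\begin{itemize}
\item $Z$ is not dismissed from $(f,\es)$ or from $(f,\tau)$ at stage $s$ or later;
\item when stage $s$ begins, $Z$ backs a searcher $g$ in $(f,\es)$ with $\tau\preceq\tau_g$.
\end{itemize}
The \textsc{Keep} operations come first, so $Z$ still backs $g$ when \textsc{Keep}$(g,\tau)$ is performed.

Suppose that $Z$ is free for $(f,\tau)$ at that moment. Then $Z\in F$, by Lemma~\ref{lem:outputs}(3). We cannot have $b=\rho_g\leb(O_g)$, since then every backer of $g$ would be dismissed. So $E=F$, and $Z$ becomes a backer of a keeper in $(f,\tau)$.

In either case $Z$ backs a member of $(f,\tau)$ after this operation. Keepers lose backers only by dismissal, so this keeper is stable. As $f$ is $T_j$-blocked, $\tau\in T_j$.
\end{proof}

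\subsection{A branch of stable funds gives a random oracle}

\begin{proposition}\label{prop:branch}
Let $g_0$ be the root, and for each $d$ let $g_{d+1}$ be a stable child of $g_d$. Then $\bigcap_dX_{g_d}$ consists of a single point $Y$, which is computable from $\seq{g_d}$. Moreover:
\begin{enumerate}
\item $Y$ is random and $\Psi^Y=A$;
\item if $g_d$ is a searcher watching $\Gamma_e$, then $\Gamma_e^Y$ is the finite string $\tau_{g_d}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The sets $X_{g_d}$ are nonempty, clopen and decreasing, and $X_{g_d}$ lies in a cylinder of length $d$. This gives the first statement. The outputs $\s_{g_d}$ are initial segments of $A$ of increasing length, so $\Psi^Y=A$.

By Lemma~\ref{lem:books}, the pool of $g_d$ is a decreasing sequence of nonempty clopen sets. Choose a point $Y_d$ that stays in this pool for ever. Since $Y_d\in X_{g_d}$, the points $Y_d$ converge to $Y$.

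We claim that $Y_d\notin U_1$. After \textsc{Discard}$(g_d)$ is performed, one of the sets measured in \eqref{eq:discard} is clopen and null, and so it is empty. It is not one of the sets $O_{g'}$, because each of $g_1,\dots,g_d$ has a permanent backer. So $R_{g_d}\cap U_{1,s}$ is empty at that moment. This happens at every large stage $s$, which proves the claim. Since $U_1$ is open, $Y\notin U_1$, and $Y$ is random.

For (2), let $g=g_d$ be a searcher watching $\Gamma_e$. Let $h=g_n$ for some $n\ge d$, and let $m\in\w$. After \textsc{Promote}$(g,h,m)$ is performed, one of the sets measured in \eqref{eq:promote} is empty. Again it is not one of the sets $O_{g'}$ with $g<g'\le h$. The fund $g$ has a permanent backer in $\KK_A$, and $\s_h\prec A$. So for large $s$ this backer lies in $O_g\cap\Theta_s^{-1}[\s_h]$, and that set is not empty either. Therefore, at every large stage $s$, the set $R_h\cap\Gamma_{e,s}^{-1}[\tau_gm]$ is empty after the operation.

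It follows that $Y_n\notin\Gamma_e^{-1}[\tau_gm]$ for all $n\ge d$. As this set is open, $Y\notin\Gamma_e^{-1}[\tau_gm]$. This holds for every $m$, while $\tau_g\preceq\Gamma_e^Y$ by Lemma~\ref{lem:outputs}(2). So $\Gamma_e^Y=\tau_g$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:dichotomy}}

We have already seen that (a) and (b) are incompatible. If some fund is $T_j$-blocked for some $j$, then (b) holds by Proposition~\ref{prop:blocked}.

Suppose that there is no such fund. Let $g_0$ be the root. Suppose that $g_d$ has been chosen with $\s_{g_d}\prec A$, and let $d=\seq{e,j}$. Since $g_d$ is not $T_j$-blocked, it has a stable child that is either a searcher or a keeper with claim outside $T_j$. Let $g_{d+1}$ be the first such child to be opened. The sequence $\seq{g_d}$ is computable from $(A\oplus\Halt)'\oplus\bigoplus_jT_j$.

Let $Y$ be given by Proposition~\ref{prop:branch}. It is random and computes $A$. Fix $e$ and $j$, and let $d=\seq{e,j}$, so that $g_{d+1}$ watches $\Gamma_e$. If $g_{d+1}$ is a searcher, then $\Gamma_e^Y$ is finite. If it is a keeper, then $\Gamma_e^Y$ extends a string outside $T_j$, by Lemma~\ref{lem:outputs}(2). In neither case is $\Gamma_e^Y$ a path of $T_j$. So (a) holds.

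We have shown that (b) holds exactly when some fund is $T_j$-blocked for some~$j$. If the trees are uniformly computable, then being $T_j$-blocked is $\Pi^0_2(A\oplus\Halt)$, uniformly in $A$ and $j$. So (b) is a $\Sigma^0_3(\Halt)$ condition on $A$, and hence a $\Sigma^0_4$ one.\qed

%%%%%%%%
\section{Consequences of the characterisation}\label{sec:consequences}
%%%%%%%%

\subsection{Other randomness notions}

Hirschfeldt and Miller showed that a random sequence is weakly $2$-random if and only if it computes no noncomputable c.e.\ set; see \cite[Theorem~5.3.16]{NiesBook}.

\begin{proof}[Proof of Theorem~\ref{thm:notions}]
First let $\mathcal S=\bigcup_j\bigcap_nV_{j,n}$ be a $\Sigma^0_3$ class, where the sets $V_{j,n}$ are uniformly effectively open, with clopen approximations $V_{j,n,s}$. There are uniformly computable trees $T_j$ whose paths are the sequences $X\oplus t$ with $X\in2^\w$, $t\in\w^\w$, and $X\in V_{j,n,t(n)}$ for all $n$. An oracle computes a member of $\mathcal S$ if and only if it computes a path of some $T_j$. So the conclusion follows directly from Theorem~\ref{thm:dichotomy}.

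For weak $2$-randomness, let $B_0,B_1,\dots$ be an arithmetical list of the noncomputable c.e.\ sets, and let $T_j$ be the tree of initial segments of $B_j$. If $B_j\leML A$ for some $j$, then no weakly $2$-random sequence computes $A$. Otherwise (b) fails, and (a) gives a weakly $2$-random sequence that computes $A$ and is arithmetical in $A$. So $A$ is computable from a weakly $2$-random sequence if and only if
\begin{equation}\label{eq:w2r}
(\forall e)\ \bigl[\,W_e\text{ is computable, or }W_e\nleML A\,\bigr],
\end{equation}
where $W_e$ is the $e$th c.e.\ set. The first disjunct is $\Sigma^0_3$. By \eqref{eq:five}, the second is $\Pi^0_3(\Halt)$, uniformly in $e$. So \eqref{eq:w2r} is $\Pi^0_4$.
\end{proof}

By~\cite{BGKNT}, there is a $K$-trivial set $B$ such that a random sequence is Oberwolfach random exactly when it does not compute $B$. Since $B$ is $\Delta^0_2$, the class $\{B\}$ is $\Pi^0_2$. So Theorem~\ref{thm:notions} applies to Oberwolfach randomness, and Theorem~\ref{thm:ML} gives an explicit criterion in this case as well.

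\subsection{Generic sets}

For a set $B$ and numbers $b,c,k$, define
\[
\mathcal A^B_{b,c,k}=\bigl\{A : (\forall n)\ \Theta^{-1}[A\rest n]\nsubseteq U_c\cup\WW(B\rest k,c+b)\bigr\}.
\]
These classes are closed. They are uniformly $\Pi^0_1(\Halt)$ when $B\leT\Halt$. By \eqref{eq:five},
\begin{equation}\label{eq:borel}
\{A : B\nleML A\}=\bigcap_b\bigcup_{c,k}\mathcal A^B_{b,c,k}.
\end{equation}

No $2$-random sequence computes a $2$-generic set~\cite{NST}. In contrast, Bienvenu and Porter \cite[Theorem~4.1]{BPgeneric} proved that every comeagre class has a member that is computable from a weakly $2$-random sequence. With \eqref{eq:borel} we can name a level of genericity that always suffices. Recall that a set is \emph{weakly $3$-generic} if it meets every dense $\Sigma^0_3$ set of strings.

\begin{corollary}\label{cor:generic}
Every weakly $3$-generic set is computable from a weakly $2$-random sequence.
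\end{corollary}

\begin{proof}
Let $G$ be weakly $3$-generic, and let $B$ be c.e.\ and noncomputable. By \eqref{eq:w2r}, it suffices to show that $B\nleML G$.

The class $\{A:B\leML A\}$ is Borel and closed under finite changes, so it is meagre or comeagre. No weakly $2$-random sequence computes one of its members. By the theorem of Bienvenu and Porter, it is meagre.

Fix $b$. By \eqref{eq:borel}, the union of the closed classes $\mathcal A^B_{b,c,k}$ over $c$ and $k$ is comeagre. So the set of strings $\s$ such that $[\s]\subseteq\mathcal A^B_{b,c,k}$ for some $c$ and $k$ is dense. This set is $\Sigma^0_2(\Halt)$, so $G$ meets it. As $b$ was arbitrary, \eqref{eq:borel} gives $B\nleML G$.
\end{proof}

\subsection{The exact complexity of being covered}

\begin{proposition}\label{prop:exact}
The class $\mathcal C$ of covered sets is $\boldsymbol\Pi^0_3$ but not $\boldsymbol\Sigma^0_3$. Consequently, $\leML$ is $\boldsymbol\Sigma^0_3$ but not $\boldsymbol\Pi^0_3$.
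\end{proposition}

\begin{proof}
The upper bounds follow from \eqref{eq:five} and \eqref{eq:borel}. The complement of $\mathcal C$ is a section of $\leML$, so it remains to show that $\mathcal C$ is not $\boldsymbol\Sigma^0_3$. Suppose that $\mathcal C=\bigcup_j\mathcal G_j$, where each $\mathcal G_j$ is $G_\delta$.

For a string $\s$ and a number $j$, let $\mathcal H(\s,j)$ be the class of all $A\succ\s$ such that $A(\seq{i,x})=0$ whenever $i<j$ and $\seq{i,x}\ge|\s|$. Reading the unconstrained positions gives a homeomorphism from $\mathcal H(\s,j)$ onto $2^\w$ that preserves Turing degrees. By Corollary~\ref{cor:generic}, $\mathcal C$ is comeagre in $2^\w$. Since it is degree invariant, it is also comeagre in $\mathcal H(\s,j)$.

We define a decreasing sequence of classes $\mathcal H(\s_j,j)$, starting with $\s_0=\es$. Given $\s_j$, use \eqref{eq:borel} and the Baire category theorem to find $\s\succcurlyeq\s_j$, $c$ and $k$ such that
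\[
\mathcal H(\s,j)\subseteq\mathcal H(\s_j,j)\cap\mathcal A^{\Halt}_{j,c,k}.
\]
Let $x_0<x_1<\cdots$ be the numbers of the form $\seq{j,x}$ that are at least $|\s|$. Let $\mathcal F$ be the closed class of those $A\in\mathcal H(\s,j)$ that satisfy the following for every $t$: if $x_i$ is the $t$th of these positions at which $A$ has a $1$, then $i\equiv\Halt(t)\pmod 2$.

The members of $\mathcal F$ with infinitely many such $1$s form a dense $G_\delta$ subset of $\mathcal F$. They compute $\Halt$, so none of them lies in $\mathcal G_j$. Hence $\mathcal G_j\cap\mathcal F$ is not dense in $\mathcal F$. Choose $\s_{j+1}\succcurlyeq\s$ such that $[\s_{j+1}]\cap\mathcal F$ is nonempty and disjoint from $\mathcal G_j$. Then $\mathcal H(\s_{j+1},j+1)\subseteq[\s_{j+1}]\cap\mathcal F$.

By compactness, some $A$ lies in all of the classes $\mathcal H(\s_j,j)$. It is covered, by \eqref{eq:borel}, but it lies in no $\mathcal G_j$. This is a contradiction.
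\end{proof}

\end{document}
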